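\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\fo}{\mathcal O^+}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\oor}{\overline r}
\newcommand{\ur}{\underline r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nm}[1]{\lVert #1\rVert}
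\DeclareMathOperator{\Leb}{Leb}

\title[Reverse iterated function systems with arbitrary overlaps]{Reverse Iterated Function Systems with Arbitrary Overlaps: Density, Minkowski Content, and Packing Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1974, Klarner and Rado published an upper bound of Erd\H os for the number of integers generated from a seed by finitely many expanding affine maps. Miao and Xu recently identified the exponent of this count with the growth exponent $d_\F$ of the generated semigroup, and found its asymptotics for non-overlapping orbits. We obtain the asymptotics with no assumption on overlaps.

Let $\F$ be a finite family of expanding affine maps with integer coefficients, without a common fixed point and with two multiplicatively independent slopes. If $d_\F<1$, then every integer orbit has $(C+o(1))h^{d_\F}$ points in $[-h,h]$, where $0<C<\infty$. The only other possible value of the exponent is $d_\F=1$, and there the statement can fail. In particular, we obtain an asymptotic formula for the Klarner--Rado sequence.

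Under the same hypotheses, the attractor of the dual contracting system is Minkowski measurable and has positive finite packing measure in its dimension, even when its Hausdorff measure vanishes. The results also hold for Pisot slopes in a common number field. The proofs rest on an additive energy estimate, which shows that overlaps between cylinders are rare when the ratio of their slopes has large height.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and setting}
A finite family of contracting similarities of $\R$ has a unique nonempty compact attractor \cite{Hut}. Under the open set condition, the size of this set is known very precisely. Suppose that the similarity dimension $s$ lies in $(0,1)$. Then the $s$-dimensional Hausdorff measure is positive and finite. Moreover, the $\delta$-neighbourhood of the attractor has length asymptotic to $C\delta^{1-s}$, provided that the contraction ratios are not all powers of one number \cite{Lal,Fal95,Gat}.

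For overlapping systems, the dimension is now understood through the work of Hochman \cite{Hoc} and the recent solution of the exact overlaps conjecture \cite{OAI,KK}. A dimension formula leaves a factor $\delta^{o(1)}$ undetermined, and the finer theory can indeed break down. Without the open set condition, the $s$-dimensional Hausdorff measure is zero \cite{Sch}. The packing measure is still positive for almost every member of certain families \cite{PSS}, but it too can vanish at the dimension of the set \cite{Orp}.

The same gap between exponent and asymptotics appears for expanding maps. A \emph{reverse iterated function system} (RIFS) on $\R$, in the terminology of Strichartz \cite{Str}, is a finite family of distinct maps
\[
\F=\{f_i(x)=r_ix+b_i\}_{i=1}^m,\qquad |r_i|>1 .
\]
Let $G^*(\F)$ be the semigroup that they generate. The \emph{forward orbit} of $a$ is $\fo_\F(a)=\{g(a):g\in G^*(\F)\}$. The inverse maps form the \emph{dual system} $\F^{-1}$, with attractor $K(\F^{-1})$ and similarity dimension $s$ given by $\sum_i|r_i|^{-s}=1$. We call $\F$ \emph{degenerate} if its maps have a common fixed point, and \emph{non-arithmetic} if some quotient $\log|r_i|/\log|r_j|$ is irrational. It has \emph{exact overlaps} if two different words in the $f_i$ define the same map.

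Integer orbits were studied in number theory well before this terminology existed. The standard example is the Klarner--Rado sequence
\[
1,\ 3,\ 4,\ 7,\ 9,\ 10,\ 13,\ 15,\ 19,\ 21,\ 22,\ 27,\ 28,\ 31,\ \dots,
\]
generated from $1$ by $2x+1$ and $3x+1$. Erd\H os bounded the number of terms up to $h$ in such a sequence by $O(h^{s+\eps})$; see \cite{KR}. He asked about the system $\{2x+1,3x+1,6x+1\}$, for which $s=1$, and Crampin and Hilton used an exact overlap to show that its orbit has density zero. Lagarias \cite{Lag} gives the history. Shamazov and Talambutsa \cite{ST} proved a lower bound of order $h^s$ for points counted with multiplicity. Counting distinct points is harder. Even in a free semigroup there are coincidences such as $31=2\cdot15+1=3\cdot10+1$.

Miao and Xu \cite{MX} introduced the exponent
\[
d_\F=\lim_{R\to\infty}\frac{\log G_\F(R)}{\log R},\qquad
G_\F(R)=\#\{g\in G^*(\F):|g'|\le R\}.
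\]
They proved that a locally finite orbit has $h^{d_\F+o(1)}$ points in $[-h,h]$, and that $d_\F\le1$ if some orbit is uniformly locally finite. They also showed that $d_\F>0$ unless $\F$ is degenerate, and that $d_\F\le s$, with equality precisely when there are no exact overlaps. Their sharper results need separation. For the order of magnitude, the sets $f_i(\fo_\F(a))$ must have finite pairwise intersections, and for an asymptotic formula they must be disjoint \cite[Theorems 4.16 and 5.1]{MX}. Earlier, Deng \cite{Deng} had computed dimensions of overlapping orbits under a finite type condition. That condition can fail once two slopes are multiplicatively independent.

We make no separation or finite type assumption, and work instead in the following arithmetic class. Let $\KK\subset\R$ be a number field. We call $\F$ a \emph{Pisot RIFS over $\KK$} if every $b_i$ lies in $\KK$, every $r_i$ is an algebraic integer of $\KK$, and $|\sigma(r_i)|<1$ for every embedding $\sigma\colon\KK\to\mathbb C$ other than the inclusion. The main case is $\KK=\Q$, which gives all systems with integer slopes and rational translations.

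\subsection{Main results}
Our first theorem counts the points of an orbit.

\begin{theorem}\label{thm:orbit}
Let $\F$ be a non-degenerate Pisot RIFS over $\KK$ with $d=d_\F<1$. Let $S$ be the forward orbit of a point of $\KK$, or a finite union of such orbits.
\begin{enumerate}[(i)]
\item For large $h$,
\[
\#\bigl(S\cap[-h,h]\bigr)\asymp\sup_{x\in\R}\#\bigl(S\cap[x-h,x+h]\bigr)\asymp G_\F(h)\asymp h^{d}.
\]
\item If $\F$ is non-arithmetic, then the limits
\[
\lim_{h\to\infty}\frac{\#(S\cap[-h,h])}{h^{d}}
\qquad\text{and}\qquad
\lim_{R\to\infty}\frac{G_\F(R)}{R^{d}}
\]
exist and lie in $(0,\infty)$.
\end{enumerate}
\end{theorem}

The first limit is the \emph{central density} of $S$ in the sense of \cite{MX}. Every nonempty locally finite set with $S=\bigcup_if_i(S)$ is a finite union of orbits of fixed points of elements of $G^*(\F)$ \cite{Str,MX}. Hence the theorem covers these invariant sets as well.

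The hypothesis $d_\F<1$ holds whenever $\sum_i|r_i|^{-1}<1$. It also holds if this sum equals $1$ and there is an exact overlap. In the two classical examples we obtain the following.

\begin{corollary}\label{cor:KR}
The Klarner--Rado sequence has $(C+o(1))h^s$ terms up to $h$, where $C>0$ and $2^{-s}+3^{-s}=1$. The set generated from $1$ by $2x+1$, $3x+1$ and $6x+1$ has $(C'+o(1))h^{d}$ elements up to $h$, for some $C'>0$ and $0<d<1$.
\end{corollary}

Indeed, the inverses of $2x+1$ and $3x+1$ send $[-1,-\frac12]$ onto disjoint subintervals, so the first system has no exact overlaps. The second has the exact overlap $2(2(3x+1)+1)+1=6(2x+1)+1$.

Our second theorem concerns the dual attractor. Write $E^{(\delta)}$ for the closed $\delta$-neighbourhood of a set $E$, and $\mathcal H^d$ and $\mathcal P^d$ for Hausdorff and packing measure.

\begin{theorem}\label{thm:attr}
Let $\F$ be a non-degenerate Pisot RIFS with $d=d_\F<1$, and let $K=K(\F^{-1})$. Then
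\[
0<\mathcal P^d(K)<\infty\qquad\text{and}\qquad \Leb\bigl(K^{(\delta)}\bigr)\asymp\delta^{1-d}\quad(\delta\to0).
\]
If $\F$ is non-arithmetic, then $\delta^{d-1}\Leb(K^{(\delta)})$ converges as $\delta\to0$. That is, $K$ is Minkowski measurable.
\end{theorem}

Packing measure cannot be replaced by Hausdorff measure. Example \ref{ex:H0} is an explicit system of four maps, without exact overlaps, for which $\mathcal H^s(K)=0<\mathcal P^s(K)$. Peres, Simon and Solomyak \cite{PSS} found this behaviour for typical parameters.

The value $d_\F=1$ must be excluded from Theorem \ref{thm:orbit}. Klarner's system $\{2x,3x+2,6x+3\}$ has no exact overlaps, so $d_\F=1$, yet Kalmynin \cite{Kal} has shown that Klarner's sequences have density zero. In the opposite direction, $\{2x,2x+1,3x,3x+1,3x+2\}$ generates all maps $Ax+B$ with $A=2^j3^k>1$ and $0\le B<A$, so $G_\F(R)\asymp R\log R$. We do not determine the asymptotics when $d_\F=1$, and we do not treat slopes outside the Pisot class.

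\subsection{Ideas of the proofs and organization}
Consider integer coefficients. Suppose that two cylinders of $K$ of comparable length meet, and that the ratio of their slopes has denominator $q$. Up to boundedly many choices, their relative position is determined by the residue of an orbit point modulo $q$. The preceding steps, about $\log q$ of them, spread this residue over roughly $q^d$ values. For the overlap to have a good chance of lasting as many steps again, the relative position must be a popular difference of two scaled copies of $K$. When $d<1$, there are far fewer than $q^d$ popular differences. This saves a power of $q$, whereas only a power of $\log q$ ratios of that size can occur. Thus a typical cylinder has boundedly many neighbours. Infinitely many configurations of neighbours may occur, but a typical word returns quickly to a fixed finite set of them, and renewal theory applies.

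Several ingredients come from earlier work. A power saving in the additive energy of Ahlfors regular sets was proved by Dyatlov and Zahl \cite{DZ}. Our sets need not be regular, so we use the inverse theorem of Shmerkin \cite{Shm}, who applied it to intersections of Cantor sets. Recording the neighbours of a cylinder as a state is the method of finite type systems \cite{NW}. Treating infinitely many states by means of an entropy gap is familiar from symbolic dynamics; see, for example, \cite{Buz}. The use of a separated subsystem in Theorem \ref{thm:growth} follows the idea of \cite{Fal89}.

Section \ref{sec:prelim} collects counting and height estimates. Section \ref{sec:energy} proves the power saving. Section \ref{sec:growth} deduces Theorem \ref{thm:orbit}(i), and Section \ref{sec:renewal} proves Theorem \ref{thm:orbit}(ii). Section \ref{sec:dual} treats the dual attractor.

\section{Semigroup growth and arithmetic separation}\label{sec:prelim}

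From now on $\F$ is a non-degenerate Pisot RIFS over $\KK$ with $d=d_\F<1$. By \cite[Proposition 4.14]{MX}, $d>0$. After conjugating by a dilation, we may assume that the $b_i$ and the finitely many starting points of $S$ are algebraic integers. For a large constant $W\ge1$, the set
\[
\Lambda=\{x\in\KK:\ x\text{ is an algebraic integer and }|\sigma(x)|\le W\text{ for all }\sigma\ne\id\}
\]
contains $0$ and the starting points, and satisfies $f_i(\Lambda)\subseteq\Lambda$ for all $i$. It is uniformly discrete, since a nonzero algebraic integer has norm of modulus at least $1$. If $\KK=\Q$, then $\Lambda=\Z$. Implied constants may always depend on $\F$, $\KK$ and $W$.

\subsection{Words and cylinders}
We write composition as a product, and put $\nm\ph=|\ph'|$ for an affine map $\ph$. Let
\[
\G=G^*(\F)\cup\{\id\},\qquad G(R)=\#\{g\in\G:\nm g\le R\},\qquad \ur=\min_i|r_i|,\qquad\oor=\max_i|r_i| .
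\]
Letters are applied in the order in which they are written: a word $\bi=i_1\ldots i_n$ defines $u_\bi=f_{i_n}\cdots f_{i_1}$. Its \emph{initial parts} are the maps $u_k=f_{i_k}\cdots f_{i_1}$ for $0\le k\le n$.

Put $c=1+\max_i|b_i|/(\ur-1)$ and $J=[-c,c]$, and let $J_\ph=\ph^{-1}(J)$. Then $J\supseteq K^{(1)}$ and $f_i^{-1}(J)\subseteq J$. Consequently
\begin{equation}\label{eq:nest}
J_{g\ph}\subseteq J_\ph,\qquad |g^{-1}(0)|\le c,\qquad |g(0)|\le c\nm g\qquad(g\in\G).
\end{equation}
The maps $g\in\G$ with $\nm g\le R$ have $O((\log 2R)^m)$ different slopes.

\begin{lemma}\label{lem:count}
Let $Q,R\ge1$.
\begin{enumerate}[(i)]
\item $G(QR)\ll G(Q)G(R)$ and $G(R)\gg R^d$.
\item Given $g\in\G$ and $\rho$, there are $O(1)$ factorizations $g=vu$ in $\G$ with $v'=\rho$.
\item If $Q\le R$, then $G(R/Q)\ll(\log2Q)^mQ^{-d}G(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\nm g\le QR$, cut a word for $g$ after its longest initial part $u$ with $\nm u\le R$. This gives $g=vfu$ with $f\in\F\cup\{\id\}$ and $\nm v\le Q$. Hence $(m+1)G$ is submultiplicative, which implies $(m+1)G(R)\ge R^d$.

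(ii) The slope of $u$ is determined, and $u(0)\in\Lambda$ lies within $c$ of $g(0)/\rho$.

(iii) By (ii), $G(Q)G(R/Q)\ll(\log2Q)^mG(R)$. Now apply (i).
\end{proof}

\subsection{Heights of slope ratios}
Let $\Gamma\subset\KK^\times$ be the group generated by $r_1,\dots,r_m$. Let $|\cdot|_v$ run through the absolute values $|\sigma(\cdot)|$, one for each embedding, and the non-archimedean absolute values of $\KK$, normalized so that the product formula holds. The \emph{height} of $\lambda\in\KK^\times$ is
\[
H(\lambda)=\prod_v\max(1,|\lambda|_v).
\]
For $\KK=\Q$ and coprime $p,q$, this is $H(p/q)=\max(|p|,|q|)$. The height is submultiplicative, and $H(\alpha/\beta)=\prod_v\max(|\alpha|_v,|\beta|_v)$. In particular $H(\lambda^{-1})=H(\lambda)$, and the Pisot condition gives
\begin{equation}\label{eq:hratio}
H(g_1'/g_2')\le\max(\nm{g_1},\nm{g_2})\qquad(g_1,g_2\in\G).
\end{equation}
The map $\lambda\mapsto(\log|\lambda|_v)_v$ sends $\Gamma$ onto a discrete group of rank at most $m$, with kernel contained in $\{\pm1\}$. The image of $\lambda$ has $\ell^1$-norm $2\log H(\lambda)$. Therefore
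\begin{equation}\label{eq:hcount}
\#\{\lambda\in\Gamma:H(\lambda)\le Q\}\ll(\log2Q)^m .
\end{equation}

\begin{lemma}\label{lem:sep}
Let $\lambda\in\Gamma$, let $(x_1,y_1)$ and $(x_2,y_2)$ be distinct elements of $\Lambda^2$, and put $\tau_i=y_i-\lambda x_i$. If $\tau_1\ne\tau_2$, then $|\tau_1-\tau_2|\gg1/H(\lambda)$. If $\tau_1=\tau_2$, then $\max(1,|\lambda|)\,|x_1-x_2|\gg H(\lambda)$.
\end{lemma}

\begin{proof}
At non-archimedean $v$ we have $|\tau_1-\tau_2|_v\le\max(1,|\lambda|_v)$. At the embeddings $\sigma\ne\id$ the same bound holds with a factor $4W$. The first claim follows from the product formula. If $\tau_1=\tau_2$, then $x_1\ne x_2$ and $\lambda=(y_1-y_2)/(x_1-x_2)$. Hence $H(\lambda)\ll\max(|x_1-x_2|,|y_1-y_2|)$, which is the second claim.
\end{proof}

\section{Additive energy and resonant maps}\label{sec:energy}

\subsection{The main resonance theorem}
Let $C\ge1$ and $x\in\Lambda$. We call $w\in\G$ \emph{$C$-resonant at $x$} if there are $w_1,w_2,\tilde w\in\G$ and an affine map $\ph$ with $\ph'\in\Gamma$, such that $w=w_2w_1$ and
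\begin{enumerate}
\item[(R1)] $C^{-1}\le\nm\ph\le C$ and $\ph(w_1(x))\in\Lambda$;
\item[(R2)] each of $\nm{w_1}$, $\nm{w_2}$, $\nm{\tilde w}$ lies between $C^{-1}H(\ph')$ and $CH(\ph')$;
\item[(R3)] $J_{w_2}\cap J_{\tilde w\ph}\ne\varnothing$.
\end{enumerate}
Here $\ph$ describes the position of a second cylinder relative to the one reached halfway through $w$. Condition (R3) says that the overlap lasts until the end of $w$.

\begin{theorem}\label{thm:res}
There is $\eps\in(0,d)$ such that, for every $C\ge1$,
\[
\#\{w\in\G:\ w\text{ is $C$-resonant at }x,\ \nm w\le R\}\ll_C R^{d-\eps}
\]
uniformly in $x\in\Lambda$ and $R\ge1$.
\end{theorem}\subsection{Additive energy of the translation parts}
For a finite set $Y\subset\R$, put
\[
E(Y)=\sum_{j\in\Z}\bigl(\#\{(y_1,y_2)\in Y^2:\ j\le y_1-y_2<j+1\}\bigr)^2 .
\]
For $Y\subset\Z$ this is the usual additive energy.

A nonempty set $A\subseteq\{0,\dots,2^{\ell D}-1\}$ is \emph{$D$-regular} if there are numbers $R_k(A)$, $0\le k<\ell$, with the following property. Every dyadic interval of length $2^{(k+1)D}$ that meets $A$ contains exactly $R_k(A)$ dyadic intervals of length $2^{kD}$ that meet $A$. In that case $\#A=\prod_kR_k(A)$. We use the following special case of \cite[Theorem 2.1]{Shm}, in which $q=2$ and both measures are uniform on $X$.

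\begin{theorem}[Shmerkin]\label{thm:shm}
Given $\eta>0$ and $D_0$, there exist $D\ge D_0$ and $\eps_1>0$ such that the following holds for all large $\ell$, with $n=\ell D$. Let $X\subset\Z$ be nonempty, of diameter less than $2^{n-1}$, with $E(X)\ge2^{-\eps_1n}(\#X)^3$. Then there are $D$-regular sets $A$ and $B$, each contained in a translate of $X$ modulo $2^n$, such that $\#B\ge2^{-\eta n}\#X$ and, for each $k$, either $R_k(B)=1$ or $R_k(A)\ge2^{(1-\eta)D}$.
\end{theorem}

For a slope $\rho$, let $Y_\rho=\{g(0):g\in\G,\ g'=\rho\}$. This is a subset of $\Lambda\cap[-c|\rho|,c|\rho|]$.

\begin{proposition}\label{prop:energy}
There is $\eps_0\in(0,d)$ such that $E(Y_\rho)\ll|\rho|^{3d-\eps_0}$ for every slope $\rho$.
\end{proposition}

\begin{proof}
Put $\eta=d(1-d)/10$. Take $D_0$ large in terms of $\F$, $\Lambda$ and $\eta$, and let $D,\eps_1$ be given by Theorem \ref{thm:shm}. We may assume that $|\rho|$ is large. Let $n=\ell D$ be the least multiple of $D$ with $2^n\ge8c|\rho|$, and let $X=\{\lfloor y\rfloor:y\in Y_\rho\}$. Uniform discreteness gives $E(Y_\rho)\ll E(X)$, and $\#X\le G(|\rho|)=|\rho|^{d+o(1)}$. It therefore suffices to derive a contradiction from
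\begin{equation}\label{eq:big}
\#X\ge|\rho|^{d/2}\qquad\text{and}\qquad E(X)\ge2^{-\eps_1n}(\#X)^3 .
\end{equation}

We first cover $X$ by a small number of sets with small branching. Choose one word for each $g$ of slope $\rho$. For $0\le k\le\ell$, split this word as $g=v_kg_k$, where $v_k$ is its longest final segment with $\nm{v_k}\le2^{kD}$. Either $g_k=\id$ or $\nm{v_k}>2^{kD}/\oor$. Thus $v_{k+1}=v_kw_k$ and $g_k=w_kg_{k+1}$, with $w_k\in\G$ and $\nm{w_k}\le\oor2^D$. Call $(w_0',\dots,w_{\ell-1}')$ the \emph{type} of $g$. Each entry has $O(D^m)$ possible values, so there are at most $2^{\eta n}$ types if $D_0$ is large.

Fix a type, which determines all the slopes $v_k'$. Consider the maps $g$ of this type for which $g(0)$ lies in a given interval of length $2^{(k+1)D}$. The point $g_{k+1}(0)\in\Lambda$ lies within $c$ of $g(0)/v_{k+1}'$. It therefore takes $O(1)$ values; this is also true if $g_{k+1}=\id$. Hence $g_k(0)=w_k(g_{k+1}(0))$ takes $O(G(2^D))$ values. Since $|g(0)-v_k'g_k(0)|\le c2^{kD}$, the points $g(0)$ are covered by $O(G(2^D))$ intervals of length $2^{kD}$. The constants here do not depend on $D$.

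It follows that, if $D_0$ is large, every translate of $X$ modulo $2^n$ is a union of at most $2^{\eta n}$ sets with the following property. Within any dyadic interval of length $2^{(k+1)D}$, each set meets at most $2^{(d+\eta)D}$ dyadic intervals of length $2^{kD}$.

Now assume \eqref{eq:big}, and take $A$ and $B$ from Theorem \ref{thm:shm}. Since $\#B\ge2^{dn/4}$ and $R_k(B)\le2^D$, at least $d\ell/4$ indices have $R_k(B)>1$. At these indices $R_k(A)\ge2^{(1-\eta)D}$. Counting the points of $A$ in each of the covering sets gives
\[
\#A\le2^{\eta n}\prod_k\min\bigl(R_k(A),2^{(d+\eta)D}\bigr)\le2^{\eta n}\,2^{-(1-d-2\eta)dn/4}\,\#A .
\]
This is impossible, because $(1-d-2\eta)d/4\ge2\eta$.
\end{proof}

\subsection{Counting resonant maps}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Constants may depend on $C$, but not on $x$. We count the maps $w$ for which $Q\le H(\ph')<2Q$, where $Q$ is a power of $2$. By (R2), only $Q\ll R^{1/2}$ can occur. Fix the slopes
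\[
\lambda=\ph',\qquad w_1',\qquad\rho=w_2',\qquad\tilde\rho=\tilde w' .
\]
By \eqref{eq:hcount}, there are $O((\log2Q)^{4m})$ ways to do this.

A point $t$ of the intersection in (R3) satisfies
\[
t=-w_2(0)/\rho+O(1/Q),\qquad \lambda t+\ph(0)=-\tilde w(0)/\tilde\rho+O(1/Q).
\]
Put $\kappa=Q\lambda/\rho$ and $\tilde\kappa=Q/\tilde\rho$, so that $|\kappa|\asymp|\tilde\kappa|\asymp1$. For a constant $C_1$ we obtain
\begin{equation}\label{eq:match}
|\ph(0)|\le C_1,\qquad\bigl|Q\ph(0)-\bigl(\kappa w_2(0)-\tilde\kappa\tilde w(0)\bigr)\bigr|\le C_1 .
\end{equation}

For $j\in\Z$, let $\alpha(j)$ count the pairs $(w_1,\ph)$ with the chosen slopes that satisfy (R1), $|\ph(0)|\le C_1$ and $j\le Q\ph(0)<j+1$. Such a pair is determined by the points $x_1=w_1(x)$ and $y_1=\ph(x_1)$ of $\Lambda$, and $\ph(0)=y_1-\lambda x_1$. The point $x_1=w_1'x+w_1(0)$ is confined to an interval of length $O(Q)$. Since $H(\lambda)\asymp Q$, Lemma \ref{lem:sep} leaves $O(1)$ values of $\ph(0)$ for each $j$, and $O(1)$ pairs for each value. Thus $\alpha(j)\ll1$. Also, each $w_1$ allows only $O(1)$ points $y_1$ in total. Hence
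\[
\sum_j\alpha(j)^2\ll\sum_j\alpha(j)\ll G(Q).
\]

Let $\beta(j)$ count the pairs $(y,\tilde y)\in Y_\rho\times Y_{\tilde\rho}$ with $|\kappa y-\tilde\kappa\tilde y-j|\le C_1+1$. Up to a constant factor, $\sum_j\beta(j)^2$ is bounded by the number of solutions of
\[
|\kappa(y_1-y_2)-\tilde\kappa(\tilde y_1-\tilde y_2)|\le2C_1+2,\qquad y_i\in Y_\rho,\quad\tilde y_i\in Y_{\tilde\rho}.
\]
In a solution, each of $\lfloor y_1-y_2\rfloor$ and $\lfloor\tilde y_1-\tilde y_2\rfloor$ determines the other up to $O(1)$ choices. The Cauchy--Schwarz inequality and Proposition \ref{prop:energy} give
\[
\sum_j\beta(j)^2\ll\bigl(E(Y_\rho)E(Y_{\tilde\rho})\bigr)^{1/2}\ll Q^{3d-\eps_0}.
\]

By \eqref{eq:match} and another application of Cauchy--Schwarz, the number of maps $w$ with the chosen slopes is at most
\[
\sum_j\alpha(j)\beta(j)\ll G(Q)^{1/2}Q^{(3d-\eps_0)/2}=Q^{2d-\eps_0/2+o(1)} .
\]
Summing over the slopes and over $Q$ proves the theorem with $\eps=\eps_0/8$.
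\end{proof}

This value of $\eps$ is fixed for the rest of the paper.

\section{Polynomial growth without separation}\label{sec:growth}

\subsection{The main growth theorem}

\begin{theorem}\label{thm:growth}
We have $G(R)\asymp R^d$ for $R\ge1$. Moreover, there are $\gg R^d$ maps $u\in\G$ with $\nm u\le R$ whose intervals $J_u$ are pairwise disjoint.
\end{theorem}

To prove this, we locate a resonant segment in every word whose cylinder has a neighbour of large relative height.

\subsection{Neighbours of large height}
For $x_0\in\Lambda$, let $\A(x_0)$ be the set of affine maps $\ph$ with $\ph'\in\Gamma$ and $\ph(x_0)\in\Lambda$. It contains $\G$, and $\G\A(x_0)=\A(x_0)$.

\begin{lemma}\label{lem:shadow}
Let $u=f_{i_n}\cdots f_{i_1}$ with $n\ge1$, and let $z=v\ph_0$ with $v\in\G$ and $\ph_0\in\A(x_0)$. Suppose that $J_z\cap J_u\ne\varnothing$, and that $\nm{\ph_0}$ and $\nm z/\nm u$ lie in $[C_0^{-1},C_0]$. Then there are numbers $H_0,\dots,H_n\ge1$, with $H_0=H(\ph_0')$ and $H_n=H(z'/u')$, which have the following properties.
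\begin{enumerate}[(i)]
\item For $k\le l$, both $H_k/H_l$ and $H_l/H_k$ are $O_{C_0}(\nm{u_l}/\nm{u_k})$.
\item Let $j\le k\le l$, and suppose that $\nm{u_k}/\nm{u_j}$ and $\nm{u_l}/\nm{u_k}$ are within a factor $C_1$ of $H_k$. Then $u_lu_j^{-1}$ is $C$-resonant at $u_j(x_0)$, where $C=C(C_0,C_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a word for $v$. For $k<n$, let $v_k$ be its shortest initial part with $\nm{v_k}\ge\nm{u_k}$, or $v$ itself if there is none. Put $v_n=v$. Since $\nm v\asymp\nm u$, we have $\nm{v_k}\asymp\nm{u_k}$ for all $k$. Define
\[
\ph_k=v_k\ph_0u_k^{-1},\qquad H_k=H(\ph_k').
\]
The quotient $\ph_l'/\ph_k'$ is the ratio of the slopes of $v_lv_k^{-1}\in\G$ and $u_lu_k^{-1}\in\G$. So (i) follows from \eqref{eq:hratio}.

For (ii), take $w_1=u_ku_j^{-1}$, $w_2=u_lu_k^{-1}$, $\tilde w=v_lv_k^{-1}$ and $\ph=\ph_k$. Then $\ph(w_1(u_j(x_0)))=v_k(\ph_0(x_0))\in\Lambda$, and the size conditions in (R1) and (R2) hold. If $t\in J_z\cap J_u$, then $t\in J_{v_l\ph_0}\cap J_{u_l}$ by \eqref{eq:nest}. Hence $u_k(t)$ lies in the intersection in (R3).
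\end{proof}

Fix \emph{neighbour data} $(x_0,Z,C_0)$, consisting of a point $x_0\in\Lambda$, a finite set $Z\subset\A(x_0)$ containing $\id$, and a constant $C_0\ge\oor$ such that $C_0^{-1}\le\nm\ph\le C_0$ for $\ph\in Z$. A \emph{neighbour} of $u\in\G$ is a map $z\in\G Z$ such that
\[
C_0^{-1}\le\nm z/\nm u\le C_0\qquad\text{and}\qquad J_z\cap J_u\ne\varnothing .
\]
We call $u$ \emph{$L$-crowded} if it has a neighbour with $H(z'/u')\ge L$. In the next two statements, constants may depend on the neighbour data but not on $L$.

\begin{lemma}\label{lem:suffix}
There is $C$ such that the following holds for all large $L$. If $u=f_{i_n}\cdots f_{i_1}$ is $L$-crowded, then for some $j<n$ the map $w=uu_j^{-1}$ is $C$-resonant at $u_j(x_0)$ and satisfies $\nm w\ge L/C$.
\end{lemma}

\begin{proof}
The identity has finitely many neighbours, so $n\ge1$ when $L$ is large. Apply Lemma \ref{lem:shadow} to a neighbour with $H_n\ge L$. Since $Z$ is finite, $H_0\ll1$, and thus $H_k\ll\nm{u_k}$ for all $k$. In particular $\nm u\gg L$, so $H_0\le\nm u$.

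Let $k$ be the largest index with $H_k\le\nm u/\nm{u_k}$. Then $k<n$. Consecutive values of $H_k$ are comparable, so maximality gives $H_k\asymp\nm u/\nm{u_k}$. Since $H_k\ll\nm{u_k}$, there is $j\le k$ with $\nm{u_k}/\nm{u_j}\asymp H_k$. Part (ii) of the lemma shows that $w=uu_j^{-1}$ is resonant, and part (i) gives
\[
L\le H_n\ll H_k\nm u/\nm{u_k}\asymp\nm w. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crowd}
The following estimates hold.
\begin{enumerate}[(i)]
\item For large $L$, the number of $L$-crowded maps with $\nm u\le R$ is $O(L^{-\eps/2}G(R))$.
\item Let $\theta>0$. Let $\mathcal E(L,\theta)$ be the set of $g\in\G$ having a word, of some length $n$, for which at least $\theta n$ of the initial parts $u_1,\dots,u_n$ are $L$-crowded. There is $\gamma>0$ such that, for all large $L$,
\[
\sum_{g\in\mathcal E(L,\theta)}\nm g^{-(d-\gamma)}<\infty .
\]
\end{enumerate}
\end{proposition}

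\begin{proof}
(i) Write $u=wu_j$ as in Lemma \ref{lem:suffix}, with $T\le\nm w<2T$ for a power $T$ of $2$. There are at most $G(R/T)$ choices of $u_j$. For each of them, Theorem \ref{thm:res} leaves $O(T^{d-\eps})$ choices of $w$. By Lemma \ref{lem:count}(iii), the product is $O((\log2T)^mT^{-\eps}G(R))$. Now sum over $L\ll T\le R$.

(ii) Take the last crowded initial part, and remove from its end the resonant segment supplied by Lemma \ref{lem:suffix}. Repeat this with the word preceding that segment, until no crowded initial part remains. We obtain
\[
g=a_pw_p\cdots a_1w_1a_0,\qquad a_i\in\G,\quad\nm{w_i}\ge L/C,
\]
where $w_i$ is $C$-resonant at the image of $x_0$ under the factors to its right. The last letter of every crowded initial part lies in some $w_i$. Hence $\prod_i\nm{w_i}\ge\ur^{\theta n}\ge\nm g^{\theta'}$, where $\theta'=\theta\log\ur/\log\oor$. With $\gamma=\theta'\eps/4$, this gives
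\[
\nm g^{-(d-\gamma)}\le\nm g^{-(d+\gamma)}\prod_i\nm{w_i}^{\eps/2}\le\prod_i\nm{a_i}^{-(d+\gamma)}\prod_i\nm{w_i}^{-(d-\eps/2)} .
\]
We sum over the factors from left to right. Each $a_i$ contributes $\Xi=\sum_{a\in\G}\nm a^{-(d+\gamma)}$, which is finite by the definition of $d$. Each $w_i$ contributes $O(L^{-\eps/2})$, because Theorem \ref{thm:res} is uniform in the base point. The total is at most $\sum_{p\ge0}\Xi^{p+1}(C'L^{-\eps/2})^p$, which is finite for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:count}(iii), there is $C_0\ge\oor$ with $G(R/C_0)\le G(R)/4$ for all $R\ge1$. Use the neighbour data $(0,\{\id\},C_0)$. By Proposition \ref{prop:crowd}(i), we can fix $L$ so that, for every $R$, at least $G(R)/2$ maps satisfy $R/C_0<\nm u\le R$ and are not $L$-crowded.

The neighbours of such a map $u$ have $O(1)$ possible slopes. For each slope, the condition $J_z\cap J_u\ne\varnothing$ confines $z(0)\in\Lambda$ to an interval of bounded length. So $u$ has $O(1)$ neighbours. A greedy choice now gives $N\gg G(R)$ of these maps with pairwise disjoint intervals $J_u\subseteq J$.

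The $N^n$ products of $n$ chosen maps also have disjoint intervals, so they are distinct. Therefore $G(R^n)\ge N^n$ for all $n$, which forces $N\le R^d$ when $R>1$. Together with Lemma \ref{lem:count}(i), this proves both claims.
\end{proof}

\subsection{From maps to orbit points}
The set $S\subseteq\Lambda$ is infinite by \cite[Proposition 2.4(v)]{MX}. Stop each word when it first leads to a point outside the finite set $S\cap2J$. As in the exit decomposition of \cite{MX}, this gives distinct points $x_1,\dots,x_p\in S\setminus2J$, with $p\ge1$, such that
\begin{equation}\label{eq:exit}
S=(S\cap2J)\cup\G x_1\cup\dots\cup\G x_p .
\end{equation}
Constants below may depend on these points. By \eqref{eq:nest},
\begin{equation}\label{eq:size}
|g(x_i)|=\nm g\,|x_i-g^{-1}(0)|\asymp\nm g\qquad(g\in\G).
\end{equation}

Let $\mu_i(g)$ be the number of pairs $(j,v)$ with $v\in\G$ and $v(x_j)=g(x_i)$. Putting $\ph=v^{-1}g$, we see that
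\[
\mu_i(g)=\#\{\ph\in Z_i:g\in\G\ph\},\qquad
Z_i=\bigl\{\ph\in\A(x_i):\ph(x_i)\in\{x_1,\dots,x_p\}\bigr\}.
\]
For $L>1$, define $\mu_{i,L}(g)$ in the same way, using only the finite set $Z_{i,L}=\{\ph\in Z_i:H(\ph')<L\}$. Then $1\le\mu_{i,L}\le\#Z_{i,L}$.

\begin{lemma}\label{lem:mult}
For large $L$, the number of $g\in\G$ with $\nm g\le R$ and $\mu_i(g)\ne\mu_{i,L}(g)$ is $O(L^{-\eps}R^d)$.
\end{lemma}

\begin{proof}
Such a map has the form $g=v\ph_0$, with $v\in\G$, $\ph_0\in Z_i$ and $H(\ph_0')\ge L$. By \eqref{eq:size}, $\nm{\ph_0}\asymp1$ uniformly in $L$. By \eqref{eq:hratio}, $g\ne\id$ when $L$ is large. Apply Lemma \ref{lem:shadow} with $z=u=g$ and base point $x_i$. Now $H_n=1$, so $H_k\ll\nm u/\nm{u_k}$ for all $k$.

Let $k$ be the least index with $H_k\le\nm{u_k}$. Then $k\ge1$, and minimality gives $H_k\asymp\nm{u_k}$. Choose $l\ge k$ with $\nm{u_l}/\nm{u_k}\asymp H_k$. Then $u_l$ is $C$-resonant at $x_i$, with $C$ independent of $L$, and
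\[
L\le H_0\ll H_k\nm{u_k}\asymp\nm{u_l}.
\]
By Theorems \ref{thm:res} and \ref{thm:growth}, the number of $g$ with $T\le\nm{u_l}<2T$ is $O(T^{d-\eps}(R/T)^d)$. It remains to sum over powers $T\gg L$ of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}(i)]
Theorem \ref{thm:growth} gives the estimate for $G_\F$. By Lemma \ref{lem:mult}, we can fix $L$ so that $\gg R^d$ maps with $\nm g\le R$ have $\mu_1(g)\le\#Z_{1,L}$. They produce $\gg R^d$ distinct points $g(x_1)$, all of modulus $O(R)$. This is the lower bound.

For the upper bound, let $h>1$. A point of $\G x_i$ is either $g(x_i)$ with $\nm g<h$, or $g(y)$ with $y\in\Lambda$ and $h\le\nm g<\oor h$. Each $g$ of the second kind sends $O(1)$ points of $\Lambda$ into a given interval of length $2h$. So such an interval contains $O(G(\oor h))=O(h^d)$ points of $S$.
\end{proof}

\section{Renewal asymptotics in the presence of overlaps}\label{sec:renewal}

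Throughout this section, $\F$ is non-arithmetic.

\subsection{The main density theorem}

\begin{theorem}\label{thm:dens}
Let $x_0\in\Lambda$, and let $\mathcal B(x_0)$ be the Boolean algebra of subsets of $\G$ generated by the sets $\G\cap\G\ph$ with $\ph\in\A(x_0)$. For every $Y\in\mathcal B(x_0)$, the limit
\[
\lim_{R\to\infty}R^{-d}\,\#\{g\in Y:\nm g\le R\}
\]
exists.
\end{theorem}

By inclusion--exclusion, it is enough to treat $Y=\G\setminus\G Z_0$ for a finite set $Z_0\subset\A(x_0)$. We may assume that $Y\ne\varnothing$. Fix $Z_0$ and neighbour data $(x_0,Z_0\cup\{\id\},C_0)$.

\subsection{Reduced words and their states}
Let $\mathcal N$ be the set of affine maps $\ph$ with $1\le\nm\ph\le C_0$ and $J_\ph\cap J\ne\varnothing$. For a word $\bi=i_1\ldots i_n$, put
\[
Z(\bi)=Z_0\cup\{f_ju_{k-1}:1\le k\le n,\ j<i_k\},\qquad
X(\bi)=\mathcal N\cap\G Z(\bi)u_\bi^{-1}.
\]
The set $X(\bi)$ is finite. Each of its elements is $zu_\bi^{-1}$ for a neighbour $z$ of $u_\bi$.

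Call $\bi$ \emph{reduced} if $\id\notin X(\bi)$. This means that $u_\bi\in Y$ and that no lexicographically smaller word defines the same map. Hence $\bi\mapsto u_\bi$ is a bijection from the reduced words onto $Y$. Every prefix of a reduced word is reduced. A \emph{state} is a set $X(\bi)$ with $\bi$ reduced.

\begin{lemma}\label{lem:state}
For every word $\bi$ and every letter $i$,
\[
X(\bi i)=\mathcal N\cap\G\bigl(X(\bi)\cup\{f_j:j<i\}\bigr)f_i^{-1}.
\]
Moreover, the set $\mathcal C_L$ of states all of whose elements satisfy $H(\ph')<L$ is finite for every $L$.
\end{lemma}

\begin{proof}
Since $Z(\bi i)=Z(\bi)\cup\{f_ju_\bi:j<i\}$, the right side is contained in the left. For the converse, only elements $zu_{\bi i}^{-1}\in\mathcal N$ with $z=vz_0$, $v\in\G$ and $z_0\in Z(\bi)$ need attention. Note that $\nm{z_0}\le C_0\nm{u_\bi}$. Let $\tilde v$ be the shortest initial part of a word for $v$ such that $\nm{\tilde vz_0}\ge\nm{u_\bi}$. Then $\nm{\tilde vz_0}\le C_0\nm{u_\bi}$, and $J_{\tilde vz_0}$ meets $J_{u_\bi}$ by \eqref{eq:nest}. So $\tilde vz_0u_\bi^{-1}\in X(\bi)$, as required.

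Every element of a state satisfies $\ph(0)=z(x_0)-\ph'\,u_\bi(x_0)$, with $z(x_0),u_\bi(x_0)\in\Lambda$, and $\ph(0)$ is bounded on $\mathcal N$. By \eqref{eq:hcount} and Lemma \ref{lem:sep}, only finitely many such maps have $H(\ph')<L$.
\end{proof}

We say that a word $\bj$ \emph{leads from $X$ to $X'$} if $X(\bi)=X$ and $X(\bi\bj)=X'$ for some reduced word $\bi\bj$. By the lemma, this does not depend on the choice of $\bi$ with $X(\bi)=X$. Distinct words leading from the same state define distinct maps. Finally, if $\bi$ is reduced and $X(\bi)\notin\mathcal C_L$, then $u_\bi$ is $L$-crowded. Thus Proposition \ref{prop:crowd}(i) and Theorem \ref{thm:growth} give
\begin{equation}\label{eq:tight}
\#\{\bi\text{ reduced}:X(\bi)\notin\mathcal C_L,\ \nm{u_\bi}\le R\}\ll L^{-\eps/2}R^d .
\end{equation}

\subsection{Excluding periodic oscillation}
Although $\F$ is non-arithmetic, the words that return to a given state could have slopes in a cyclic group. The next lemma shows that such words cannot carry the main term.

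\begin{lemma}\label{lem:aper}
There is no set $\mathcal L\subset G^*(\F)$ which freely generates a subsemigroup, has all its values $\nm w$ in $\beta^{\Z}$ for some $\beta>1$, and satisfies
\[
\sum_{w\in\mathcal L}\nm w^{-d}=1,\qquad\sum_{w\in\mathcal L}\nm w^{-d}\log\nm w<\infty .
\]
\end{lemma}

\begin{proof}
Suppose that $\mathcal L$ exists. We insert one map of incommensurable slope at many different positions, and obtain more maps than Theorem \ref{thm:growth} allows.

Replacing $\beta$ by a power, we may assume that the integers $n(w)=\log_\beta\nm w$ have greatest common divisor $1$. Let $w_1,w_2,\ldots$ be independent random elements of $\mathcal L$, where $w$ has probability $\nm w^{-d}$. The \emph{renewal times} are $t_j=n(w_1)+\dots+n(w_j)$ for $j\ge0$. By the discrete renewal theorem \cite[Chapter XIII]{Fel}, the probability that an integer $t$ is a renewal time tends to some $\pi>0$.

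Choose $T\ge1$ with $\mathbb E[n(w)\mathbf 1_{n(w)>T}]<\mathbb E[n(w)]/50$. Call an interval $[t_{j-1},t_j]$ \emph{long} if its length exceeds $T$. Let $\Omega_N$ be the event that, for every $t\ge N$, the long intervals cover at most $1/40$ of $[0,t]$. By the strong law of large numbers, $\mathbb P(\Omega_N)\to1$.

In this proof we use the neighbour data $(0,\{\id\},\max(\oor,\beta^T))$. Put $\theta=\log\ur/(4T\log\beta)$, and fix $L$ and $\gamma$ as in Proposition \ref{prop:crowd}(ii). Some $\log|r_i|/\log\beta$ is irrational, so the cosets $|r_i|^q\beta^\Z$, $q\ge1$, are pairwise disjoint. By \eqref{eq:hcount}, there is a power $f$ of $f_i$ such that
\begin{equation}\label{eq:coset}
H(\lambda)\ge L\qquad\text{whenever }\lambda\in\Gamma\text{ and }|\lambda|\in\nm f\beta^\Z .
\end{equation}
Write $\nm f=\beta^\tau$. Fix a positive integer $M$, let $N\ge\tau$ be a large integer, and put $n=3^MN$.

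For $k\in\{N,3N,\dots,3^{M-1}N\}$, consider the sequences in $\Omega_N$ that have renewal times $t_j=k$ and $t_l=n$. Let $P_k$ be the set of the resulting maps
\[
vfu,\qquad u=w_j\cdots w_1,\quad v=w_l\cdots w_{j+1}.
\]
For large $N$, these sequences have total probability at least $\pi^2/2$. Each tuple $(w_1,\dots,w_l)$ with $t_l=n$ has probability $\beta^{-nd}$. By freeness and Lemma \ref{lem:count}(ii),
\begin{equation}\label{eq:Pk}
\#P_k\ge c_1\beta^{nd},
\end{equation}
where $c_1>0$ does not depend on $M$ or $N$.

Now let $g\in P_k\cap P_{k'}$ with $k'\ge3k$. We refer to the sequences that produce $g$ in $P_k$ and $P_{k'}$ as the first and the second. Consider the real numbers $t\in[2k'/3,k']$ such that $t-\tau$ lies in no long interval of the first sequence and $t$ lies in no long interval of the second. They form a set of measure at least $k'/3-2k'/40\ge k'/4$.

For such $t$, let $t'$ be the last renewal time of the second sequence with $t'\le t$. Let $t''$ be the last renewal time of the first sequence with $t''\le t-\tau$. Then $t''\ge k$, and both $t'$ and $t''+\tau$ lie in $[t-T,t]$. So the two factorizations of $g$ have initial parts with slopes of modulus $\beta^{t'}$ and $\nm f\beta^{t''}$. These maps are neighbours, since both of their intervals contain $J_g$. By \eqref{eq:coset}, the one with modulus $\beta^{t'}$ is $L$-crowded.

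At least $k'/(4T)$ distinct times $t'$ arise in this way. Write $g=vfu$ according to the second sequence, so that $\nm u=\beta^{k'}$. Every word for $u$ has length at most $k'\log\beta/\log\ur$. Therefore $u\in\mathcal E(L,\theta)$, and
\[
\#(P_k\cap P_{k'})\ll\beta^{k'(d-\gamma)}\,G(\beta^{n-k'})\ll\beta^{nd-\gamma N}.
\]
All the maps in the $M$ sets $P_k$ have $\nm g=\nm f\beta^n$. Letting $N\to\infty$, we deduce from \eqref{eq:Pk} and Theorem \ref{thm:growth} that $c_1M\ll\nm f^d$. This is false for large $M$.
\end{proof}

\subsection{Existence of the densities}

\begin{proposition}\label{prop:state}
For every state $X$, the limit
\[
c_X=\lim_{R\to\infty}R^{-d}\,\#\{\bi\text{ reduced}:X(\bi)=X,\ \nm{u_\bi}\le R\}
\]
exists.
\end{proposition}

\begin{proof}
Let $X_0$ be the state of the empty word. Choose $L$ so large that $X,X_0\in\mathcal C_L$ and Proposition \ref{prop:crowd}(ii) applies with $\theta=1/2$. For $U,V\in\mathcal C_L$, define
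\[
M_{UV}(\xi)=\sum_\bj\nm{u_\bj}^{-\xi},
\]
where $\bj$ runs over the nonempty words that lead from $U$ to $V$ with no intermediate state in $\mathcal C_L$. Fix $\bi$ with $X(\bi)=U$. For all but finitely many of these $\bj$, at least half of the initial parts of $\bi\bj$ are $L$-crowded. The maps $u_{\bi\bj}$ are distinct. Hence the finite matrix $M(\xi)$ is holomorphic on $\Re\xi>d-\gamma$.

For real $\xi>d$, every entry of $\sum_{n\ge0}M(\xi)^n$ is at most $\sum_{g\in\G}\nm g^{-\xi}$. By Theorem \ref{thm:growth}, this is finite and is $O(1/(\xi-d))$ as $\xi\downarrow d$. So $M(d)$ has spectral radius at most $1$. Also, the Dirichlet series
\[
\sum_{\bi:\,X(\bi)=X}\nm{u_\bi}^{-\xi}=\bigl[(I-M(\xi))^{-1}\bigr]_{X_0X}
\]
extends meromorphically to $\Re\xi>d-\gamma$, with at most a simple pole at $d$. By the Wiener--Ikehara theorem \cite[Chapter III]{Kor}, it remains to show that $I-M(d+it)$ is invertible for real $t\ne0$.

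Suppose that it is not. Then there is an irreducible diagonal block $M_B(d)$ of $M(d)$ such that $M_B(d+it)$ has eigenvalue $1$. Entrywise, $|M_B(d+it)|\le M_B(d)$. By Wielandt's theorem \cite[Theorem 8.4.5]{HJ}, $M_B(d)$ has spectral radius $1$, and the two matrices are conjugate by a diagonal unitary matrix. Fix a state $U$ in the block. Then
\[
[M(d+it)^n]_{UU}=[M(d)^n]_{UU}\quad\text{for all }n,\qquad\sum_{n\ge0}[M(d)^n]_{UU}=\infty .
\]
The first identity shows that every word $\bj$ leading from $U$ to $U$ has $\nm{u_\bj}^{it}=1$. Thus $\nm{u_\bj}\in\beta^\Z$, where $\beta>1$ depends only on $t$.

Let $\mathcal L$ consist of the maps defined by nonempty words that lead from $U$ to $U$ without visiting $U$ in between. It generates a semigroup freely, because distinct words leading from $U$ define distinct maps. Put $\Phi(\xi)=\sum_{w\in\mathcal L}\nm w^{-\xi}$. For real $\xi>d$,
\[
\frac1{1-\Phi(\xi)}=\bigl[(I-M(\xi))^{-1}\bigr]_{UU}.
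\]
The right side is meromorphic near $d$ and tends to infinity as $\xi\downarrow d$. So $\Phi$ extends holomorphically to a neighbourhood of $d$, where it takes the value $1$. Monotone convergence gives $\sum_{\mathcal L}\nm w^{-d}=1$ and $\sum_{\mathcal L}\nm w^{-d}\log\nm w<\infty$. This contradicts Lemma \ref{lem:aper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Sum Proposition \ref{prop:state} over the finite set $\mathcal C_L$. By \eqref{eq:tight}, the upper and lower limits for $Y$ differ by $O(L^{-\eps/2})$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}(ii)]
By part (i), we only need to prove that the limits exist. For $G_\F$, take $Y=\G$ in Theorem \ref{thm:dens}. For $S$, equations \eqref{eq:exit} and \eqref{eq:size} and Lemma \ref{lem:mult} give
\[
\#(S\cap[-h,h])=\sum_{i=1}^p\ \sum_{\substack{g\in\G\\|g(x_i)|\le h}}\frac1{\mu_{i,L}(g)}+O(1+L^{-\eps}h^d).
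\]
The function $\mu_{i,L}$ takes finitely many values, and its level sets belong to $\mathcal B(x_i)$. Since $L$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:Ylim}
h^{-d}\,\#\{g\in Y:|g(x_i)|\le h\}
\end{equation}
converges for each $Y\in\mathcal B(x_i)$.

Fix $n$. The sets $\G u_\bi$, with $\bi$ of length $n$, belong to $\mathcal B(x_i)$ and cover all but finitely many elements of $\G$. On $\G u_\bi$ we have $g^{-1}(0)\in J_{u_\bi}$. By \eqref{eq:size}, the quotient $|g(x_i)|/\nm g$ is therefore constant on this set up to a factor $1+O(\ur^{-n})$. Partition $Y$ into members of $\mathcal B(x_i)$ accordingly, and apply Theorem \ref{thm:dens} to each part. The upper and lower limits of \eqref{eq:Ylim} then differ by $O(\ur^{-n})$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Minkowski content and packing measure of the dual attractor}\label{sec:dual}

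\subsection{The size of the attractor}
For an affine map $\ph$, put $K_\ph=\ph^{-1}(K)$. Then $K_\ph=\bigcup_iK_{f_i\ph}$, and
\begin{equation}\label{eq:nbhd}
K_\ph^{(\delta)}\subseteq J_\ph\qquad\text{whenever }\delta\nm\ph\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
\emph{Order of magnitude.} For $\delta<1$, the intervals $J_g$ with $1/\delta\le\nm g<\oor/\delta$ cover $K$, and there are $O(\delta^{-d})$ of them. Conversely, Theorem \ref{thm:growth} and \eqref{eq:nbhd} give $\gg\delta^{-d}$ disjoint closed balls of radius $\delta$ centred in $K$. Hence $\Leb(K^{(\delta)})\asymp\delta^{1-d}$.

\emph{Packing measure.} Fix $y\in K$. Let $\nu$ be a weak limit point, as $R\to\infty$, of the averages of the point masses at $g^{-1}(y)$ over all $g\in\G$ with $\nm g\le R$. For $u\in\G$, the maps $g=vu$ with $\nm v\le R/\nm u$ contribute points of the compact set $K_u$. Theorem \ref{thm:growth} therefore gives $\nu(K_u)\gg\nm u^{-d}$. It follows that
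\begin{equation}\label{eq:lower}
\nu(B(x,\delta))\ge c_1\delta^d\qquad(x\in K,\ 0<\delta<1).
\end{equation}

For small $\delta$, take at least $c_2\delta^{-d}$ disjoint balls $B(y_j,2\delta)$ centred in $K$. At least half of them have mass at most $2\delta^d/c_2$. Let $E_\delta$ be the union of the corresponding balls $B(y_j,\delta)$. Then $\nu(E_\delta)\ge c_1c_2/2$, and $\nu(B(x,\delta))\le2\delta^d/c_2$ for $x\in E_\delta$. The set $\limsup_nE_{1/n}$ has positive measure.

Thus the lower density $\liminf_{\delta\to0}\delta^{-d}\nu(B(x,\delta))$ is at most $2/c_2$ on a set of positive measure. By \eqref{eq:lower}, it is at least $c_1$ throughout $K$. The density theorem for packing measure \cite[Proposition 2.2]{Fal97} turns these two bounds into $\mathcal P^d(K)>0$ and $\mathcal P^d(K)<\infty$, respectively.

\emph{Minkowski measurability.} Let $\F$ be non-arithmetic. We use the states of Section \ref{sec:renewal} with $x_0=0$, $Z_0=\varnothing$ and $C_0=\oor$. For small $\delta$, put $R=1/(\oor^2\delta)$. Let $\mathcal W$ be the set of words $\bi=i_1\ldots i_n$ with $\nm{u_{n-1}}\le R<\nm{u_n}$, in lexicographic order. The sets $K_{u_\bi}$, $\bi\in\mathcal W$, have union $K$.

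The union of the sets that precede $K_{u_\bi}$ is $\bigcup_{z\in Z(\bi)}K_z$. After subdivision, this is the union of $K_z$ over those $z\in\G Z(\bi)$ with $\nm{u_\bi}\le\nm z\le\oor\nm{u_\bi}$. All these maps have $\delta\nm z\le1$. By \eqref{eq:nbhd}, $K_z^{(\delta)}$ can meet $K_{u_\bi}^{(\delta)}$ only if $zu_\bi^{-1}\in X(\bi)$. Assigning each point of $K^{(\delta)}$ to the first word whose neighbourhood contains it, we get
\[
\Leb(K^{(\delta)})=\sum_{\bi\in\mathcal W}\frac{V(X(\bi),\delta\nm{u_\bi})}{\nm{u_\bi}},
\qquad V(X,t)=\Leb\Bigl(K^{(t)}\setminus\bigcup_{\ph\in X}K_\ph^{(t)}\Bigr).
\]
Words that are not reduced contribute zero.

Group the words of $\mathcal W$ according to the prefix $\bj$ obtained by deleting the last letter. By Lemma \ref{lem:state}, the set $X(\bj i)$ is determined by $X=X(\bj)$ and $i$; denote it by $X_i$. Then
\[
\delta^{-1}\Leb(K^{(\delta)})=\sum_{\bj\text{ reduced}}\Psi_{X(\bj)}\bigl(\nm{u_\bj}/R\bigr),
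\qquad
\Psi_X(t)=\sum_{i=1}^m\mathbf 1_{(1/|r_i|,\,1]}(t)\,\frac{V(X_i,|r_i|t/\oor^2)}{|r_i|t/\oor^2}.
\]
The functions $\Psi_X$ are uniformly bounded, piecewise continuous and supported in $[1/\oor,1]$. By Proposition \ref{prop:state}, the terms with a given state $X$, divided by $R^d$, have a sum that tends to $c_X\int\Psi_X(t)\,\mathrm d(t^d)$. By \eqref{eq:tight}, the states outside the finite set $\mathcal C_L$ contribute $O(L^{-\eps/2}R^d)$. Letting $R\to\infty$ and then $L\to\infty$ proves that $\delta^{d-1}\Leb(K^{(\delta)})$ converges.
\end{proof}

\subsection{An attractor of zero Hausdorff measure}
We end with an example that lies outside the reach of the open set condition.

\begin{example}\label{ex:H0}
Let $\F$ consist of
\[
f_1(x)=4x,\qquad f_2(x)=12x+1,\qquad f_3(x)=4x+2,\qquad f_4(x)=44x+23 .
\]
There are no exact overlaps, $K=K(\F^{-1})$ is Minkowski measurable, and
\[
\mathcal H^s(K)=0<\mathcal P^s(K)<\infty .
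\]
\end{example}

\begin{proof}
The sets $f_i(\Z)$ lie in different residue classes modulo $4$, so a map determines its word. Since $\sum_i|r_i|^{-1}<1$, we have $d_\F=s<1$, and Theorem \ref{thm:attr} applies.

Let $\mathcal M$ be the closure of the set of maps $u_\bi u_\bj^{-1}$, where $\bi$ and $\bj$ have different first letters. By the criterion of Bandt and Graf \cite{BG}, $\mathcal H^s(K)=0$ if $\id\in\mathcal M$. Note that $v\mathcal Mu^{-1}\subseteq\mathcal M$ for $u,v\in\G$.

The map $f_3f_4^{-1}$ sends the fixed point $0$ of $f_1$ to the fixed point $-1/11$ of $f_2$. Hence
\[
f_2^jf_3(f_1^kf_4)^{-1}(x)=\frac{12^j}{11\cdot4^k}\,x-\frac1{11}.
\]
Since $\log12/\log4$ is irrational, $\mathcal M$ contains $\ph_\lambda(x)=\lambda x-1/11$ for every $\lambda>0$. Put $\lambda_k=9/(2(1-12^{-k}))$ for $k\ge1$. Then $f_1^lf_3\ph_{\lambda_k}f_2^{-k}\in\mathcal M$ fixes $0$ and has slope $4^{l+1}12^{-k}\lambda_k$. This slope is arbitrarily close to $1$ for suitable large $k$ and $l$. Therefore $\id\in\mathcal M$.
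\end{proof}

\end{document}
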